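\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[Systems of Lam\'e type with measurable coefficients]{Systems of Lam\'e type with measurable coefficients in higher dimensions and at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system $\delta(a\,du)+d(b\,\delta u)=f$ for a $k$-form in $\R^n$, with measurable scalar coefficients lying between two positive constants. We prove that weak solutions are always H\"older continuous if and only if $k\in\{0,n\}$, $n\le3$, or $(n,k)=(4,2)$, and we identify the optimal exponent. In all other cases a solution can fail to belong to $L^s_{loc}$ for any prescribed $s>2n/(n-2)$. This answers questions of Giaquinta--Hong and Mitrea. We also show that the three-dimensional Dirichlet problem has no global H\"older estimate, which answers a question of Kang and Kim: for every $s>6$, bounded data can produce a solution outside $L^s$, even in a ball and with one coefficient constant.
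\end{abstract}
\maketitle

\section{Introduction}
The subject of this article is the elliptic system
\begin{equation}\label{sys}
Lu:=\delta(a(x)\,du)+d(b(x)\,\delta u)=f\quad\text{in }\Omega\subseteq\R^n,
\end{equation}
where $u$ is a $k$-form, $\delta$ is the codifferential, and $a,b$ are measurable functions with
\begin{equation}\label{ell}
\nu\le a,b\le\nu^{-1}\quad\text{for some }\nu\in(0,1].
\end{equation}
For $k=0$ this is the equation of De Giorgi \cite{DG57} and Nash \cite{Na}. For $n=3$ and $k=1$ it is the system of Lam\'e type
\begin{equation}\label{lame}
\nabla\times(a\nabla\times\vec u)-\nabla(b\nabla\cdot\vec u)=\vec f.
\end{equation}

General elliptic systems with measurable coefficients have unbounded solutions \cite{DG68}. Kang and Kim \cite[Theorem 3.1]{KK} proved that weak solutions of \eqref{lame} are nevertheless locally H\"older continuous when $\vec f\in L^q$, $q>3/2$. The case $\vec f=0$, $\nabla\cdot\vec u=0$ had been treated in \cite{KK02,Yin}. Two problems recorded in the introduction of \cite{KK} were left open there.

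The first concerns the dimension. Giaquinta and Hong \cite{GH} asked whether one-forms satisfying
\begin{equation}\label{gh}
\delta(a\,du)=0,\qquad\delta u=0
\end{equation}
are H\"older continuous, and Mitrea asked the same for \eqref{sys}. The results just quoted give the answer for $n=3$. The second problem is whether solutions of \eqref{lame} with zero Dirichlet data satisfy a H\"older estimate up to the boundary.

We know of no later solution of either problem. The estimates for Hodge--Maxwell systems in \cite{Sil,KS} assume continuity of the coefficients or control of their mean oscillation. Alberti \cite{Al} obtains global H\"older continuity for the time-harmonic Maxwell equations with one measurable coefficient, but under a tangential boundary condition.

We settle both problems. Call the pair $(n,k)$ \emph{regular} if
\[
k\in\{0,n\},\qquad\text{or}\qquad n\le3,\qquad\text{or}\qquad(n,k)=(4,2).
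\]
For regular pairs we prove the interior H\"older estimate and show that its optimal exponent is that of certain scalar equations (Theorem \ref{t1}). For \eqref{lame} this exponent does not depend on $b$. For every other pair, nothing better than the Sobolev exponent $2n/(n-2)$ is true for the whole class of coefficients (Theorem \ref{t2}). In particular the answer to Giaquinta and Hong is negative for all $n\ge4$. An explicit unbounded solution of \eqref{gh} in $\R^4$ is
\[
u=|x|^{1/2}\,\frac{x_1\,dx^2-x_2\,dx^1}{|x|^2+15(x_1^2+x_2^2)},\qquad
a=(1+15t)^2e^{15t/16},\qquad t=\frac{x_1^2+x_2^2}{|x|^2}.
\]
At the boundary, the three-dimensional system \eqref{lame} loses all of its special regularity. The Sobolev exponent $6$ cannot be improved, even if one coefficient is constant and the other differs from a constant only in a thin cone (Theorems \ref{t3} and \ref{t4}).

The proof of Theorem \ref{t1} develops two ideas of \cite{KK02,KK}: a scalar potential for $a\nabla\times\vec u$, and the Poisson equation for $b\nabla\cdot\vec u$. Theorem \ref{t2} rests on a thin, highly conducting manifold that multiplies flux in the way a transformer does. That thin high-contrast structures can impose nonlocal constraints is familiar in homogenization; see \cite{CS}. In Theorem \ref{t3} the coefficient comes from the Hahn--Banach theorem, applied with the help of a harmonic function that is determined by its sign. Harmonic functions with common zeros are studied in \cite{LM,MW}; the fact we need is proved below.

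Section \ref{s2} fixes notation, Section \ref{s3} states the theorems, and Section \ref{s4} proves them. Section \ref{s5} shows that the estimates of \cite{KK} for the Green's function and for the parabolic system also have sharp limitations.

\section{Notation and Definitions}\label{s2}
\subsection{Basic notation}
Throughout, $n\ge2$ and $0\le k\le n$. We write $B_r(x)$ for open balls, $|u|_{0;E}$ for the supremum norm and $[u]_{\alpha;E}$ for the H\"older seminorm. The letters $C,c$ denote positive constants. The operator $\delta$ is the formal adjoint of $d$, so $d\delta+\delta d=-\Delta$. The Hodge star $u\mapsto *u$ turns \eqref{sys} into the same system for $(n-k)$-forms, with $a$ and $b$ exchanged. In $\R^3$, vector fields are in bold type, $\R^3_+=\{x_3>0\}$, and $\theta$ is the angle between $x$ and $e_3$.

\subsection{Weak solutions}
A form $u\in W^{1,2}_{loc}$ is a weak solution if \eqref{sys} holds in distributions. We use four standard facts.
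\begin{enumerate}
\item[(F1)] If $v$ or $w$ belongs to $W^{1,2}_0$, then $\int\nabla v\cdot\nabla w=\int dv\cdot dw+\delta v\cdot\delta w$.
\item[(F2)] If $Lu=\delta G_1+dG_2$ in $B_r$ and $0<\kappa<1$, then
\[
\int_{B_{\kappa r}}|\nabla u|^2\le C(n,\nu,\kappa)\int_{B_r}\bigl(r^{-2}|u|^2+|G_1|^2+|G_2|^2\bigr).
\]
This is Caccioppoli's inequality, obtained from (F1) with a cutoff.
\item[(F3)] If $F\in L^2(B_r)$ is closed and of positive degree, there is $u\in W^{1,2}(B_r)$ with $du=F$, $\delta u=0$ and $\|u\|_{L^2}\le Cr\|F\|_{L^2}$; see \cite[Chapter 3]{Sch}.
\item[(F4)] Let $\Psi\ge0$ be nondecreasing and $0<\sigma'<\sigma$. If $\Psi(\rho)\le C_1(\rho/r)^\sigma\Psi(r)+Kr^{\sigma'}$ for $\rho\le r\le r_0$, then $\Psi(\rho)\le C(r_0^{-\sigma'}\Psi(r_0)+K)\rho^{\sigma'}$; see \cite[p.~86]{Gi}.
\end{enumerate}

\subsection{Associated scalar equations}
A function $\sigma$ with $\nu\le\sigma\le\nu^{-1}$ has \emph{decay exponent} $\gamma\in(0,1]$ if there is $C_0$ such that
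\begin{equation}\label{dec}
\int_{B_\rho}|\nabla\phi|^2\le C_0(\rho/r)^{n-2+2\gamma}\int_{B_r}|\nabla\phi|^2
\end{equation}
for all concentric balls $B_\rho\subset B_r\subset\Omega$ and all solutions $\phi\in W^{1,2}(B_r)$ of $\dv(\sigma\nabla\phi)=0$. By the De Giorgi--Nash theorem this always holds with some $\gamma$ and $C_0$ depending only on $n,\nu$. The \emph{associated coefficients} of $L$ are
\[
a\ \text{ if }k=0,\qquad 1/a\ \text{ if }k=n-2>0,\qquad b\ \text{ if }k=n,\qquad 1/b\ \text{ if }k=2<n.
\]
Thus \eqref{lame} has the single associated coefficient $1/a$. The pair $(4,2)$ has $1/a$ and $1/b$. The pair $(2,1)$ has none, and there we take $\gamma=1$.

\section{Main Results}\label{s3}
We begin with the interior estimate.

\begin{theorem}\label{t1}
Let $(n,k)$ be regular and assume \eqref{ell}.
\begin{enumerate}
\item[(i)] Suppose the associated coefficients have decay exponent $\gamma$. Let $q>n/2$, $0<\alpha<\gamma$ and $\alpha\le2-n/q$. If $B_R\subset\Omega$, $f\in L^q(B_R)$, and $u\in W^{1,2}(B_R)$ solves \eqref{sys} in $B_R$, then
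\begin{equation}\label{hol}
R^\alpha[u]_{\alpha;B_{R/2}}+|u|_{0;B_{R/2}}\le C\bigl(R^{-n/2}\|u\|_{L^2(B_R)}+R^{2-n/q}\|f\|_{L^q(B_R)}\bigr),
\end{equation}
where $C=C(n,\nu,q,\alpha,\gamma,C_0)$.
\item[(ii)] Conversely, suppose \eqref{hol} holds with fixed $\alpha\in(0,1)$ and $C$ for all solutions with $f=0$ in all balls in $\Omega$. Then the associated coefficients have decay exponent $\alpha$.
\end{enumerate}
\end{theorem}

The pairs that are not regular are those with $1\le k\le n-3$ or $3\le k\le n-1$.

\begin{theorem}\label{t2}
Let $(n,k)$ be a pair that is not regular, and let $s>2n/(n-2)$. There are coefficients satisfying \eqref{ell} for some $\nu$, and a solution $u\in W^{1,2}(B_1)$ of $Lu=0$, such that $u\notin L^s_{loc}(B_1)$. If $1\le k\le n-3$, then $u$ can be chosen to solve \eqref{gh}.
\end{theorem}

The next two theorems concern \eqref{lame}.

\begin{theorem}\label{t3}
Let $-1/2<\lambda<0$, $0<\theta_0\le\pi/6$ and $\Gamma=\{\theta<\theta_0\}$. In each of the following cases there is a field $\vec u\in W^{1,2}_{loc}(\R^3)$, continuous away from $0$ and not identically zero in $\Gamma$, such that
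\[
\vec u=0\ \text{ for }x_3<0,\qquad\vec u(2x)=2^\lambda\vec u(x).
\]
\begin{enumerate}
\item[(A)] $\vec u$ solves \eqref{lame} in $\R^3_+$ with $\vec f=0$ and $a\equiv1$.
\item[(B)] $\vec u$ solves \eqref{lame} in $\R^3_+$ with $\vec f=0$ and $b\equiv1$.
\item[(C)] $\nabla\cdot\vec u=0$ and $\nabla\times(a\nabla\times\vec u)=\nabla\psi$ in $\R^3_+$, for a harmonic function $\psi$.
\end{enumerate}
In each case the variable coefficient satisfies \eqref{ell} for some $\nu$ and equals $1$ outside $\Gamma$.
\end{theorem}

\begin{theorem}\label{t4}
Let $\Omega\subset\R^3$ be a bounded domain whose boundary is of class $C^2$ near at least one point, and let $s>6$. There are coefficients satisfying \eqref{ell} for some $\nu$, and $\vec f\in L^\infty(\Omega)$, such that the solution $\vec u\in W^{1,2}_0(\Omega)$ of \eqref{lame} is not in $L^s(\Omega)$. One may require $a\equiv1$, or alternatively $b\equiv1$.
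\end{theorem}

\begin{remark}
By the Sobolev inequality, the ranges of $s$ in Theorems \ref{t2} and \ref{t4} are optimal. The constant $\nu$ depends on $s$, and we do not determine how. Theorem \ref{t1} reduces the size of the H\"older exponent to the corresponding scalar problem; see \cite{Gu} for recent work on the latter.
\end{remark}

\begin{remark}
When $\delta u=0$, the proof of Theorem \ref{t1}(i) needs only $k\in\{0,n-2,n-1,n\}$. Hence these are exactly the degrees in which all solutions of \eqref{gh} are H\"older continuous.
\end{remark}

\begin{remark}
The global H\"older theorem of \cite{KK} treats $\nabla\times(a\nabla\times\vec u)=\vec f+\nabla\times\vec g$ with prescribed divergence and zero boundary values. That equation is tested there against \emph{all} compactly supported fields. Case (C) shows that boundary regularity fails if only solenoidal test fields are used, that is, if a pressure is allowed.
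\end{remark}

\section{Proofs of Main Theorems}\label{s4}
\subsection{Proof of Theorem \ref{t1}}
For (i), we scale to $R=1$ and decrease $q$ so that $\alpha=2-n/q$. Then $q<n$, and $q^*=nq/(n-q)$ satisfies $\alpha=1-n/q^*$. Put $K=\|u\|_{L^2(B_1)}+\|f\|_{L^q(B_1)}$. We claim that
\begin{equation}\label{mor}
\int_{B_r(x)}|du|^2\le CK^2r^{n-2+2\alpha},\qquad x\in B_{5/8},\ r\le1/8.
\end{equation}
Regularity of $(n,k)$ means that both $k$ and $n-k$ lie in $\{0,n-2,n-1,n\}$. We may assume $k<n$, since otherwise $du=0$.

Solve $-\Delta V=f$ in $B_1$ with zero boundary values. Then $\|\nabla V\|_{L^{q^*}}\le CK$ and $f=\delta dV+d\delta V$. By (F2), $\|\nabla u\|_{L^2(B_{7/8})}\le CK$. The equation says that
\[
H:=\delta(a\,du-dV)=-d(b\,\delta u-\delta V).
\]
So $H$ is closed and coclosed, hence harmonic, and $|H|\le CK$ in $B_{3/4}$. By the Poincar\'e lemma, $H=\delta H_1$ there with $|H_1|\le CK$. With $G=dV+H_1$ we obtain an equation in which $b$ no longer appears:
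\begin{equation}\label{decoup}
\delta(a\,du-G)=0\ \text{ in }B_{3/4},\qquad\int_{B_r(x)}|G|^2\le CK^2r^{n-2+2\alpha}.
\end{equation}

If $k=n-1$, then $a\,du-G$ is a constant form of size at most $CK$, and \eqref{mor} follows. If $k=0$, then \eqref{decoup} is a scalar equation for $\phi=u$. If $k=n-2>0$, then $*(a\,du-G)=d\phi$ for some function $\phi$, and $*du=a^{-1}(d\phi+*G)$ is coclosed. In the last two cases we thus have $\dv(\sigma\nabla\phi+G')=0$, with $\sigma$ an associated coefficient and $|G'|\le C|G|$. Compare $\phi$ in $B_r(x)$ with the solution of the homogeneous equation that has the same boundary values. By \eqref{dec},
\[
\int_{B_\rho(x)}|\nabla\phi|^2\le C(\rho/r)^{n-2+2\gamma}\int_{B_r(x)}|\nabla\phi|^2+CK^2r^{n-2+2\alpha}.
\]
Now (F4) gives \eqref{mor}. Applying this to $*u$ gives the same bound for $\delta u$.

Let $v$ be harmonic in $B_r(x)$ with $u-v\in W^{1,2}_0$. By (F1), $\int|\nabla(u-v)|^2\le\int|du|^2+|\delta u|^2$. Hence
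\[
\int_{B_\rho(x)}|\nabla u|^2\le C(\rho/r)^n\int_{B_r(x)}|\nabla u|^2+CK^2r^{n-2+2\alpha}.
\]
Another use of (F4), followed by Morrey's Dirichlet growth theorem, proves \eqref{hol}.

For (ii), duality reduces us to $k=0$ or $k=n-2>0$. Let $\phi$ solve the associated equation in $B_r=B_r(x_0)$. If $k=0$, let $u$ be $\phi$ minus its mean. Otherwise $F=a^{-1}{*d\phi}$ is closed and $\delta(aF)=0$, and we take $u$ from (F3). In both cases $Lu=0$, $|\nabla\phi|\le C|du|$, and $\|u\|_{L^2(B_r)}\le Cr\|\nabla\phi\|_{L^2(B_r)}$. For $\rho\le r/4$, apply (F2) to $u-u(x_0)$ and then use \eqref{hol}:
\[
\int_{B_\rho}|\nabla\phi|^2\le C\rho^{n-2+2\alpha}[u]^2_{\alpha;B_{r/2}}\le C(\rho/r)^{n-2+2\alpha}\int_{B_r}|\nabla\phi|^2.\qed
\]

\subsection{Proof of Theorem \ref{t2}}
By duality we may assume $1\le k\le n-3$. Put $p=k+1$ and $m=n-p$, so that $p,m\ge2$, and write $x=(y,z)\in\R^p\times\R^m$. Let
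\[
\vartheta=\sum_{i=1}^p(-1)^{i-1}y_i\,dy^1\wedge\dots\wedge\widehat{dy^i}\wedge\dots\wedge dy^p,\qquad\varpi=|y|^{-p}\vartheta.
\]
The form $\varpi$ is the pullback of the volume form of the unit $k$-sphere under $y/|y|$, and it is closed for $y\ne0$.

We start with homogeneous examples, of the kind used for scalar equations in \cite{PS}.

\begin{proposition}\label{expl}
Let $\lambda>-\min(k,m-1)$. Set $\Lambda=(\lambda+k)(\lambda+m-1)$, $\beta=pm/\Lambda-1$ and $t=|y|^2/|x|^2$. Then
\[
u=\frac{|x|^{\lambda+k}\,\vartheta}{(|x|^2+\beta|y|^2)^{p/2}},\qquad a=(1+\beta t)^{1+p/2}\exp\frac{m\beta t}{2(1+\beta)}
\]
give a solution $u\in W^{1,2}_{loc}(\R^n)$ of \eqref{gh} whose coefficients are homogeneous of degree $\lambda$.
\end{proposition}

\begin{proof}
Since $\beta>-1$, both $u$ and $a$ are smooth away from $0$, and $a$ lies between positive constants. Since $\lambda>1-n/2$, we have $u\in W^{1,2}_{loc}$, and it suffices to check the equations away from $0$.

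Write $u=\phi\,\varpi$, where $\phi=|x|^{\lambda+k}h(t)$ and $h=(t/(1+\beta t))^{p/2}$. Put $r_1=|y|$ and $r_2=|z|$. The form $*u=\pm\phi\,r_1^{-k}dr_1\wedge dz^1\wedge\dots\wedge dz^m$ is closed, so $\delta u=0$. Also $*du=\pm r_1^{-k}*_0d\phi$, where $*_0$ is the Hodge star in the variables $(r_1,z)$. Thus $\delta(a\,du)=0$ is the planar equation $\dv(a\,r_1^{-k}r_2^{m-1}\nabla\phi)=0$. In polar coordinates it becomes
\[
4\bigl(a\,t^{1-p/2}(1-t)^{m/2}h'\bigr)'+\Lambda a\,t^{-p/2}(1-t)^{m/2-1}h=0.
\]
Let $E$ be the exponential factor in $a$. The expression in the large parentheses equals $\frac p2(1-t)^{m/2}E$. The second term equals $\Lambda(1+\beta t)(1-t)^{m/2-1}E$. The equation therefore holds because $\Lambda=pm/(1+\beta)$.
\end{proof}

If $p=n/2$, every $\lambda>1-n/2$ is allowed, and the choice $\lambda=-n/s$ proves the theorem (we may assume $s<\infty$). The other cases need a different construction.

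Call a $p$-form $F\in L^2$ an \emph{$a$-field} if $dF=0$ and $\delta(aF)=0$. Let $\mathcal E$ be the $L^2$ closure of $\{dw:w\in C_0^\infty(\Omega)\}$. For closed $F$ and any coefficient $a'$, the minimizer of $\int a'|F'|^2$ over $F'\in F+\mathcal E$ is an $a'$-field.

Given $\tau>0$, call $(a,F)$ \emph{prepared} if the following hold: $\Omega\supset B_3$; $a\ge1$ is bounded and $a=1$ in $B_3$; $F$ is an $a$-field in $\Omega$; and $|F-P|\le\tau^{(m+1)/2}$ in $B_3$, where $P$ is a constant form with $P_{1\dots p}=1$ and all coefficients at most $1$ in modulus.

The next lemma moves a fixed amount of energy into an arbitrarily small ball.

\begin{lemma}\label{conc}
Let $2\le p<n/2$. There are $\tau,c,C>0$, depending only on $n$, with the following property. For every large $R$ there are an open set $T\subset B_2$ and a number $M>1$ such that, if $(a,F)$ is prepared, $a'=a+(M-1)1_T$, and $F'\in F+\mathcal E$ is the $a'$-field, then
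\[
\|F'-F\|_{L^2(\Omega)}\le C\qquad\text{and}\qquad|F'(x')|\ge cR^{n/2}
\]
at the center of some ball $B_{c/R}(x')\subset B_1\setminus T$.
\end{lemma}

\begin{proof}
Let $\tau\le1/16$. Until $\tau$ is fixed in Step 3, constants are independent of $\tau$ and $R$.

\emph{Step 1: the conductor.} Put
\begin{gather*}
D=\{|y|\le1,\ z=0\},\qquad S=\partial D,\qquad U=\{|y|=1,\ |z|\le\tau\},\\
J=\lfloor\tau^{(m+1)/2}R^{n/2-p}\rfloor.
\end{gather*}
For large $R$ we have $J\ge1$. Fix a unit vector $e\in\R^m$ and distinct points $z_1,\dots,z_J\in\R^m$ with $|z_i|=\tau$ and $z_i\cdot e>0$. Choose disjoint closed $p$-balls $D_1,\dots,D_J\subset D/(2R)$. For each $i$, remove $D_i$ from $D/R$, remove $D_i+z_i$ from $D+z_i$, and join the two holes by the tube $\partial D_i\times[0,z_i]$.

After rounding the corners we obtain a compact embedded $p$-manifold $\Sigma\subset\{z\cdot e\ge0\}$. It is connected because $p\ge2$. It can be oriented so that
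\[
\partial\Sigma=\sum_{i=1}^J(S+z_i)-S/R,
\]
and it meets $U\cup U/R$ only along $\partial\Sigma$. Put $X=\Sigma\cup U\cup U/R$.

Let $Z\subset\R^m$ be the ball of radius $\tau/4$ centered at $-\tau e/2$, and define the averaged fluxes
\[
h(F)=\frac1{|Z|}\int_{D\times Z}F_{1\dots p}\,dx,\qquad h_R(F)=\frac{R^m}{|Z|}\int_{(D\times Z)/R}F_{1\dots p}\,dx.
\]
Suppose $F$ is smooth and closed and vanishes near $U\cup U/R$. By Stokes' theorem, its fluxes through $D+z$ and through $(D+z)/R$ do not depend on $z$ for $|z|\le\tau$. Therefore
\begin{equation}\label{flux}
\int_\Sigma F=J\int_DF-\int_{D/R}F=Jh(F)-h_R(F).
\end{equation}

\emph{Step 2: a competitor.} We claim that for each constant form $P$ there is $w_P\in C_0^\infty(B_2)$ such that
\begin{equation}\label{comp}
P+dw_P=0\ \text{ near }X,\qquad\|dw_P\|_{L^2}^2\le C\tau^{m+1}|P|^2.
\end{equation}
Let $|P|=1$. The pullback of $P$ to $S$ is zero, since $\dim S<p$. The homotopy formula for the retraction onto $S$ thus gives $P=dv$ near $S$, with $|v|\le C\dist(\cdot,S)$. Put $w_1=-\chi v$, where $\chi=1$ within distance $2\tau$ of $S$, $\chi=0$ beyond distance $3\tau$, and $|\nabla\chi|\le C/\tau$. Then $\|dw_1\|_{L^2}^2\le C\tau^{m+1}$, because $S$ has codimension $m+1$.

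Let $w_2$ have coefficients $R^{-1}w_1(Rx)$. The form $F_1=P+dw_1+dw_2$ vanishes near $U\cup U/R$. Since $w_1+w_2=0$ on $S\cup S/R$, the fluxes of $F_1$ through $D$ and $D/R$ are those of $P$. So $I:=\int_\Sigma F_1$ satisfies $|I|\le CJ$.

Fix a smooth $k$-form $\phi$ supported within distance $1/2$ of $S$, equal to a constant multiple of $\varpi$ within distance $1/4$, and with $\int_S\phi=1$. Let $\phi_R$ be its pullback under $x\mapsto Rx$. Then $F_2=F_1+I\,d\phi_R$ vanishes near $U\cup U/R$, and
\[
\int_\Sigma F_2=0,\qquad\|I\,d\phi_R\|_{L^2}^2\le CJ^2R^{2p-n}\le C\tau^{m+1}.
\]

On the connected oriented manifold $\Sigma\setminus\partial\Sigma$, the pullback of $F_2$ is a compactly supported top form with zero integral. It therefore equals $dv_1$ for a compactly supported $v_1$. In a thin tubular neighborhood of $\Sigma$ with projection $\pi$, the homotopy formula gives $F_2=d(\pi^*v_1+v_2)$. The form $v_3=\pi^*v_1+v_2$ vanishes near $U\cup U/R$.

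Since $\Sigma$ has codimension $m\ge3$, there are cutoffs $\chi'$ that equal $1$ near $\Sigma$ and have arbitrarily thin support and arbitrarily small $W^{1,2}$ norm. Then $F_2-d(\chi'v_3)$ vanishes near $X$, and $\|d(\chi'v_3)\|_{L^2}$ is as small as we please. This proves \eqref{comp}.

We make this construction for a basis of constant forms and extend it linearly. Then \eqref{comp} holds on a single open set $T\supset X$ for all $P$. We take $T$ within distance $R^{-2}$ of $X$.

\emph{Step 3: the flux is multiplied by $J$.} Let $(a,F)$ be prepared. Write $F-P=dv$ in $B_3$ with $|v|\le C\tau^{(m+1)/2}$, and take $\zeta\in C_0^\infty(B_3)$ equal to $1$ on $B_2$. The competitor $F+d(w_P-\zeta v)$ vanishes on $T$. Since $F$ is orthogonal to $\mathcal E$ in $L^2(a\,dx)$, the minimality of $F'$ gives
\begin{equation}\label{en}
\int_\Omega a|F'-F|^2+(M-1)\int_T|F'|^2\le\|d(w_P-\zeta v)\|_{L^2}^2\le C\tau^{m+1}.
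\end{equation}
Consequently
\[
|h(F'-F)|\le C\tau^{-m/2}\|F'-F\|_{L^2}\le C\tau^{1/2}.
\]
As $h(F)\ge|D|/2$, we can fix $\tau=\tau(n)$ so that $h(F')\ge|D|/4$. We also have $\|F'\|_{L^2(B_3)}\le C$.

The functional $Jh-h_R$ is continuous on $L^2(B_3)$. By \eqref{flux} and mollification, it annihilates every closed form that vanishes on $T$. By weak compactness, it therefore tends to zero along every bounded sequence of closed forms that tends to zero in $L^2(T)$. In view of \eqref{en}, we can choose $M$, independently of $(a,F)$ and $\Omega$, so that $|Jh(F')-h_R(F')|\le|D|/8$. Then $h_R(F')\ge J|D|/8$, and hence
\[
\int_{(D\times Z)/R}|F'|\ge cR^{-m}R^{n/2-p}=cR^{-n/2}.
\]

The part where $R|y|>1-\varepsilon$ contributes at most $C\varepsilon^{1/2}R^{-n/2}$. For a small $\varepsilon=\varepsilon(n)$, the remaining part therefore contains a point $x'$ with $|F'(x')|\ge cR^{n/2}$. Its distance from $X$ is at least $\min(\varepsilon,\tau/4)/R$. The lemma follows.
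\end{proof}

We now iterate the lemma, still with $p<n/2$. The form $F'$ is harmonic in $B_{c/R}(x')$ and has bounded $L^2$ norm there. Hence
\begin{equation}\label{low}
\|F'\|_{L^2(B_{c/R}(x'))}\ge c',\qquad|F'|+R^{-1}|\nabla F'|\le CR^{n/2}\ \text{ in }B_{c/(2R)}(x').
\end{equation}
Let $A$ be a coefficient of $F'(x')$ of largest modulus, so that $cR^{n/2}\le|A|\le CR^{n/2}$. Let $\kappa=\kappa(n)$ be small. By \eqref{low}, the pair $(a',F'/A)$ is again prepared after we move the origin to $x'$, permute the coordinates, and take $\kappa/R$ as the unit of length. (The coefficients of forms are not rescaled.)

Start from $\Omega=B_3$, $a_0=1$ and $F_0=dy^1\wedge\dots\wedge dy^p$. We obtain increasing coefficients $a_j$ with values in $\{1,M\}$, $a_j$-fields $F_j$, and nested balls $B^j$ of radii $3r_j$, where $r_j=(\kappa/R)^j$. Let $A_j$ be the product of the first $j$ factors $A$, and put $E_j=|A_j|r_j^{n/2}$. Then
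\[
c\kappa^{n/2}\le E_{j+1}/E_j\le C\kappa^{n/2},\qquad\|F_{j+1}-F_j\|_{L^2}\le CE_j,\qquad\|F_{j+1}\|_{L^2(B^j)}\ge c'E_j.
\]
If $\kappa$ is small enough, $F_j$ converges in $L^2$ to an $a$-field $F$, where $a=\lim a_j$, and
\[
\|F\|_{L^2(B^j)}\ge c'E_j-C\sum_{i>j}E_i\ge\tfrac12c'E_j\ge c\,c_1^j.
\]
Here $c_1\in(0,1)$ depends only on $n$, and in particular not on $R$. Given $\varepsilon>0$, a large $R$ therefore gives
\begin{equation}\label{slow}
\|F\|_{L^2(B^j)}\ge c\,r_j^\varepsilon\qquad\text{for all }j.
\end{equation}

If $p>n/2$, we make this construction in degree $m$ and replace $(a,F)$ by $(1/a,*(aF))$. This is a field of degree $p$ that satisfies \eqref{slow}.

Finally, take $u$ from (F3). It solves \eqref{gh}, and so $Lu=0$ for any $b$. By (F2) and H\"older's inequality, for $j\ge1$,
\[
\|u\|_{L^s(2B^j)}\ge c\,r_j^{n/s-n/2+1}\|F\|_{L^2(B^j)}\ge c\,r_j^{n/s-(n-2)/2+\varepsilon}.
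\]
For small $\varepsilon$ the right side tends to infinity. The balls shrink to an interior point, so $u\notin L^s_{loc}$. A dilation gives the statement in $B_1$.\qed

\subsection{Proof of Theorem \ref{t3}}
We shall prescribe the fields $a\nabla\times\vec u$ and $b\nabla\cdot\vec u$ first. We then choose the coefficient so that $\vec u$ vanishes on the boundary.

Let $\ell\in\{3,5\}$ and $\eta=(\ell-2)/2$. Near a point $x_0$ on the axis of $\R^\ell$, every axisymmetric harmonic function has an expansion $\sum e_jr^jp_j(\xi)$. Here $r=|x-x_0|$, $\xi$ is the cosine of the polar angle at $x_0$, and $p_j$ is the monic Gegenbauer polynomial of index $\eta$. Since $p_j(1)\ne0$, such a function is determined by its values on the axis. The zeros of $p_j$ are simple and lie in $(-1,1)$. Moreover (see \cite[\S4.7]{Sz}),
\begin{gather*}
p_{j+1}=\xi p_j-\beta_jp_{j-1},\qquad4\beta_j=1-\frac{\eta(\eta-1)}{(j+\eta)(j+\eta-1)},\\
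(1-\xi^2)p_j'=(j+2\eta)\xi p_j-2(j+\eta)p_{j+1}.
\end{gather*}
The numbers $\beta_j$, $j\ge1$, are distinct. At a zero of $p_j$, these identities give
\begin{equation}\label{geg}
p_{j+3}=-q_jp_j',\qquad q_j(\xi):=\frac{(1-\xi^2)(\xi^2-\beta_{j+2})}{2(j+\eta)}.
\end{equation}

\begin{lemma}\label{rig}
Let $h$ and $\tilde h$ be axisymmetric harmonic functions near $x_0$, with
\begin{equation}\label{jet}
h=r^3p_3(\xi)+r^6p_6(\xi)+O(r^7).
\end{equation}
If $h\tilde h\ge0$ near $x_0$, then $\tilde h$ is a constant multiple of $h$.
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2,\xi_3$ be the zeros of $p_3$. Their squares take two distinct values. Apply the implicit function theorem to $h/r^3$ and use \eqref{geg}. We find that $h$ changes sign across three curves
\[
\xi=\xi_i+q_3(\xi_i)r^3+O(r^4).
\]
So $\tilde h$ vanishes on these curves.

Subtract a multiple of $h$ from $\tilde h$ to remove the term of degree $3$, and suppose the remainder is not zero. After normalization it equals $r^jp_j+\sum_{i>j}e_ir^ip_i$ for some $j\ne3$. Restrict it to the three curves and expand in $r$. The coefficient of $r^j$ gives $p_j(\xi_i)=0$. By \eqref{geg}, the coefficient of $r^{j+3}$ then gives
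\[
p_j'(\xi_i)\bigl(q_3(\xi_i)-e_{j+3}\,q_j(\xi_i)\bigr)=0.
\]
Thus $\xi_i^2-\beta_5=c(\xi_i^2-\beta_{j+2})$ for one real number $c$ and two values of $\xi_i^2$. This forces $\beta_5=\beta_{j+2}$, so $j=3$, a contradiction.
\end{proof}

\emph{Step 1: conjugate pairs.} Let $\rho=(x_1^2+x_2^2)^{1/2}$. By a \emph{pair} we mean smooth axisymmetric functions $\Phi=(\psi,g)$ in $\R^3_+$ such that
\[
\nabla\times\vec\omega=\nabla\psi,\qquad\text{where }\vec\omega:=g\,(-x_2,x_1,0).
\]
Equivalently, $\partial_\rho\psi=-\rho\,\partial_3g$ and $\partial_3\psi=2g+\rho\,\partial_\rho g$. Then $\psi$ is harmonic in $\R^3_+$, and $g(\rho,x_3)$ is harmonic when regarded as an axisymmetric function in $\R^5_+$. This is the classical correspondence of axially symmetric potential theory \cite{We}. On the axis we have $2g=\partial_3\psi$, so a pair is determined by the values of $\psi$ there.

For complex $\sigma\ne-1$, let $P_\sigma$ be the Legendre function. Legendre's equation shows that
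\[
\Phi_\sigma=\Bigl(|x|^\sigma P_\sigma(\cos\theta),\ \frac{|x|^{\sigma-1}P_\sigma'(\cos\theta)}{\sigma+1}\Bigr)
\]
is a complex pair. It is smooth for $\theta<\pi$, $x\ne0$, and equals $(x_3^\sigma,\frac\sigma2x_3^{\sigma-1})$ on the positive axis.

In case (A), put $\ell=3$ and let $h$ stand for the component $\psi$ of a pair. In cases (B) and (C), put $\ell=5$ and let $h$ stand for $g$. Set $\varsigma=2\pi/\log2$ and
\[
\Phi=(\psi,g)=\sum_{|l|\le3}c_l\,\Phi_{\lambda-1+il\varsigma}.
\]
Seven distinct powers of $x_3$ have nonzero Wronskian. So there is a unique choice of the $c_l$ for which $h$ satisfies \eqref{jet} at $x_0=e_3$. By uniqueness, $\Phi$ is real. Both $\psi$ and $\vec\omega$ are $O(|x|^{\lambda-1})$, and both are multiplied by $2^{\lambda-1}$ under $x\mapsto2x$.

Let $\mathcal P$ be the space of real pairs $\tilde\Phi=(\tilde\psi,\tilde g)$, smooth in $\overline{\R^3_+}\setminus\{0\}$, for which $\tilde\psi$ and $\tilde{\vec\omega}$ are multiplied by $2^{-2-\lambda}$ under $x\mapsto2x$. Put
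\[
\mathcal C=\{x\in\R^3_+:1\le|x|<2\},\qquad K=\mathcal C\cap\Gamma.
\]
Let $B_0=1$ in cases (A) and (B), and $B_0=0$ in case (C). Define
\[
\Lambda(\tilde\Phi)=\int_{\mathcal C}\vec\omega\cdot\tilde{\vec\omega}+B_0\psi\tilde\psi,\qquad
Q(\tilde\Phi)=\begin{cases}\psi\tilde\psi&\text{in case (A)},\\ \vec\omega\cdot\tilde{\vec\omega}&\text{in cases (B), (C)}.\end{cases}
\]
Up to a constant factor, $Q\,dx$ is $h\tilde h$ times Lebesgue measure in $\R^\ell$.

\emph{Step 2: a one-sided inequality.} With $Q_-=\max(-Q,0)$, we claim that
\begin{equation}\label{one}
|\Lambda(\tilde\Phi)|\le C\int_KQ(\tilde\Phi)_-\qquad\text{for all }\tilde\Phi\in\mathcal P.
\end{equation}
Put $\|\tilde\Phi\|=\max_{1\le t\le2}|\tilde h(te_3)|$. For $\sigma=-2-\lambda+il\varsigma$, the pair
\[
\int_1^2t^{-\sigma}\bigl(\tilde\psi(tx),\,t\tilde g(tx)\bigr)\frac{dt}t
\]
has first component homogeneous of degree $\sigma$. It therefore equals $\tilde c_l\Phi_\sigma$ for some number $\tilde c_l$. Evaluating at $e_3$ shows that $|\tilde c_l|\le C\|\tilde\Phi\|$ for $|l|\le3$. Integrating first in $|x|$, we see that $\Lambda(\tilde\Phi)$ and $\int_KQ(\tilde\Phi)$ are fixed linear combinations of these seven numbers. Hence
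\begin{equation}\label{fin}
|\Lambda(\tilde\Phi)|+\Bigl|\int_KQ(\tilde\Phi)\Bigr|\le C\|\tilde\Phi\|.
\end{equation}

It remains to show that $\|\tilde\Phi\|\le C\int_KQ_-$. If this fails, there are $\tilde\Phi_j\in\mathcal P$ with $\|\tilde\Phi_j\|=1$ and $\int_KQ(\tilde\Phi_j)_-\to0$. By \eqref{fin}, $\int_K|Q(\tilde\Phi_j)|$ is bounded. By scaling, $h\tilde h_j$ is then bounded in $L^1$ on compact subsets of the cone $\{\theta<\theta_0\}\subset\R^\ell$.

Since $h$ is real analytic and not zero, some negative power of $|h|$ is integrable on each such subset; this follows from the Weierstrass preparation theorem. H\"older's inequality now bounds $\int|\tilde h_j|^\varepsilon$ there, for some $\varepsilon>0$. For every $\varepsilon>0$, harmonic functions satisfy $|v(x)|^\varepsilon\le Cr^{-\ell}\int_{B_r(x)}|v|^\varepsilon$; see \cite[\S9]{FS}. So a subsequence of $\tilde h_j$ converges locally uniformly in the cone.

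The limit $\tilde h$ is harmonic, axisymmetric and not zero, and $h\tilde h\ge0$. By Lemma \ref{rig} and analyticity, it is a multiple of $h$. But $h$ and $\tilde h$ are multiplied by different factors under $x\mapsto2x$, because $\lambda-1\ne-2-\lambda$. This contradiction proves \eqref{one}.

\emph{Step 3: the coefficient.} By \eqref{one}, the map $Q(\tilde\Phi)|_K\mapsto\Lambda(\tilde\Phi)$ is a well-defined linear functional on a subspace of $L^1(K)$. It is dominated by the sublinear functional $v\mapsto C\int_Kv_-$. A dominated Hahn--Banach extension has the form $v\mapsto-\int_K\mu v$ with $0\le\mu\le C$. Averaging over rotations about the axis, we may take $\mu$ axisymmetric. Extend $\mu$ to $\Gamma$ by $\mu(2x)=\mu(x)$, and by zero elsewhere. Put
\[
(A,B)=(1,1+\mu)\ \text{ in case (A)},\qquad(A,B)=(1+\mu,B_0)\ \text{ in cases (B), (C)}.
\]
Then
\begin{equation}\label{orth}
\int_{\mathcal C}A\,\vec\omega\cdot\tilde{\vec\omega}+B\,\psi\tilde\psi=0\qquad\text{for all }\tilde\Phi\in\mathcal P.
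\end{equation}

\emph{Step 4: the solution.} Define
\begin{equation}\label{pot}
\vec u(x)=\frac1{4\pi}\int_{\R^3_+}\frac{(x-y)\,(B\psi)(y)-(x-y)\times(A\vec\omega)(y)}{|x-y|^3}\,dy.
\end{equation}
Since $-1/2<\lambda<0$, the integral converges for $x\ne0$ and is continuous there. Also $\vec u(2x)=2^\lambda\vec u(x)$.

The field $A\vec\omega1_{\R^3_+}$ is azimuthal and axisymmetric. It is therefore divergence free in $\R^3$, as are its truncations to balls centered at $0$. Applying the Helmholtz formula to these truncations and passing to the limit, we get
\begin{equation}\label{cd}
\nabla\times\vec u=A\vec\omega1_{\R^3_+},\qquad\nabla\cdot\vec u=B\psi1_{\R^3_+}.
\end{equation}
These functions and $\vec u$ are in $L^2_{loc}(\R^3)$, so $\vec u\in W^{1,2}_{loc}(\R^3)$. Put $a=1/A$ and, in cases (A) and (B), $b=1/B$. The required equations in $\R^3_+$ now reduce to $\nabla\times\vec\omega=\nabla\psi$. By \eqref{cd}, $\vec u$ is not identically zero in $\Gamma$.

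It remains to prove that $\vec u=0$ for $x_3<0$. In that half-space $\vec u$ is the gradient of an axisymmetric harmonic function. So it suffices to show that $u_3(-te_3)=0$ for all $t>0$. The functions
\[
\psi^t(y)=\frac{y_3+t}{|y+te_3|^3},\qquad g^t(y)=-\frac1{|y+te_3|^3}
\]
form a pair, and \eqref{pot} gives
\[
-4\pi u_3(-te_3)=\int_{\R^3_+}A\,\vec\omega\cdot\vec\omega^t+B\,\psi\psi^t.
\]
Split $\R^3_+$ into the sets $2^j\mathcal C$ and rescale each of them. The integral becomes the left side of \eqref{orth} for
\[
\tilde\Phi(y)=\sum_{j\in\mathbb Z}2^{j(\lambda+2)}\bigl(\psi^t(2^jy),\,2^jg^t(2^jy)\bigr).
\]
Since $-2<\lambda<0$, this series converges with all derivatives, locally uniformly in $\overline{\R^3_+}\setminus\{0\}$. Its sum belongs to $\mathcal P$, so the integral is zero.\qed

\subsection{Proof of Theorem \ref{t4}}
We may assume $s<\infty$. Define $t$ and $\lambda$ by
\[
\frac1t=\frac35\cdot\frac16+\frac25\cdot\frac1s,\qquad\lambda=-\frac3t.
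\]
Then $t>6$ and $-1/2<\lambda<0$. Take $\vec u,A,B$ from case (A) or (B) of Theorem \ref{t3}. By its scaling law, $\vec u\notin L^t(\Gamma\cap B_r)$ for any $r>0$. Outside $\overline\Gamma$ the field $\vec u$ is harmonic in $\R^3_+$ and has zero boundary values. Hence
\begin{equation}\label{der}
|\nabla^j\vec u|\le C|x|^{\lambda-j}\qquad\text{for }\pi/5\le\theta\le\pi/2,\quad j\le2.
\end{equation}

Choose coordinates in which $\Omega=\{x_3>\varphi(x_1,x_2)\}$ near $0$, with $\varphi\in C^2$, $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Let $r_1$ be small. Let $A_1,B_1$ equal $A,B$ in $B_{r_1}$ and equal $1$ elsewhere, and let $L_1$ be the operator with coefficients $1/A_1$, $1/B_1$. Thus $L_1=-\Delta$ outside $\overline{\Gamma\cap B_{r_1}}$.

Let $\vec u_1$ be given by \eqref{pot} with $A_1,B_1$ in place of $A,B$. As in \eqref{cd}, we get $L_1\vec u_1=0$ in $\R^3_+$. The difference $\vec v=\vec u_1-\vec u$ is the potential of a density supported in $\overline\Gamma\setminus B_{r_1}$, so it is smooth off that set.

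Choose $\zeta$ smooth away from $0$ and homogeneous of degree zero, with $0\le\zeta\le1$, $\zeta=1$ for $\theta\le\pi/4$, and $\zeta=0$ for $\theta\ge\pi/3$. Put
\[
\Theta(x)=x-(1-\zeta(x))\varphi(x_1,x_2)e_3.
\]
Then $|\nabla\Theta-I|\le C|x|$ and $|\nabla^2\Theta|\le C$. Near $0$, the map $\Theta$ sends $\Omega$ into $\R^3_+$ and $\partial\Omega$ into $\partial\R^3_+$. In $\Omega\cap B_{3r_1}$ define
\[
\vec w_0=\vec u\circ\Theta+\zeta\,(\vec v-\vec v(0)).
\]
Where $\theta<\pi/4$, we have $\vec w_0=\vec u_1-\vec v(0)$, so $L_1\vec w_0=0$. Where $\theta>\pi/5$, we have $L_1=-\Delta$, and \eqref{der} gives
\[
|L_1\vec w_0|\le C\bigl(|x|^{\lambda-1}+|x|^{-1}\bigr).
\]
Since $\lambda>-1/2$, it follows that $L_1\vec w_0\in L^2$.

Take $\chi\in C_0^\infty(B_{3r_1})$ equal to $1$ on $B_{2r_1}$, and set $\vec w=\chi\vec w_0$. Because $L_1=-\Delta$ on the support of $\nabla\chi$, we obtain
\begin{equation}\label{w}
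\vec w\in W^{1,2}_0(\Omega),\qquad L_1\vec w\in L^2(\Omega),\qquad\vec w\notin L^t(\Omega).
\end{equation}

Let $\mathcal G$ be the solution operator of the Dirichlet problem for $L_1$. By (F1) and the Sobolev inequality, $\mathcal G:L^{6/5}\to L^6$ is bounded. Suppose that $\mathcal G\vec f\in L^s$ for every $\vec f\in L^\infty$. Then $\mathcal G:L^\infty\to L^s$ is bounded, by the closed graph theorem. The Riesz--Thorin theorem then shows that $\mathcal G:L^2\to L^t$ is bounded. This contradicts \eqref{w}.\qed

\section{Green's function and the associated parabolic system}\label{s5}
\subsection{Green's function}
Kang and Kim \cite[\S6]{KK} constructed the Green's function of \eqref{lame}. They proved that $|\vec G(x,y)|\le C|x-y|^{-1}$ when $|x-y|$ is less than the distances of $x$ and $y$ to the boundary. This restriction cannot be removed, even in a ball. Indeed, the unrestricted bound would give $\|\mathcal G\vec f\|_{L^\infty}\le C\|\vec f\|_{L^\infty}$ for $\vec f\in C_0^\infty(\Omega)$. By approximation the same would hold for all bounded $\vec f$, contrary to Theorem \ref{t4}.

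\subsection{Time-dependent coefficients}
The parabolic H\"older estimates of \cite{KKM} and \cite[\S7]{KK} require coefficients that are independent of time or have some regularity in time. Some such assumption is necessary. For general parabolic systems, blowup in two space variables was shown by Mooney \cite{Mo}. For the present system there is an explicit example.

\begin{proposition}
There is $a(x,t)$, lying between two positive constants, for which
\[
\vec u_t+\nabla\times(a\nabla\times\vec u)=0,\qquad\nabla\cdot\vec u=0
\]
has an unbounded solution in $B_{1/2}\times(-1/4,0)$ that is smooth in $\R^3\times(-\infty,0)$ and belongs to $L^\infty(-1,0;L^2(B_1))\cap L^2(-1,0;W^{1,2}(B_1))$.
\end{proposition}

\begin{proof}
For $t<0$ put $Y=x_1^2+x_2^2-t$, $\sigma=-t/Y\in(0,1]$ and $\phi=Y^{1/4}+\frac43tY^{-3/4}$. Differentiation gives
\[
12\,\phi_t=Y^{-3/4}(13-12\sigma),\qquad12\,\Delta\phi=Y^{-3/4}(3-27\sigma+84\sigma^2).
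\]
Both polynomials are positive on $[0,1]$. So $a=\phi_t/\Delta\phi$ lies between positive constants, and $\vec u=\nabla\times(\phi e_3)$ solves the system. The bounds $|\vec u|\le CY^{-1/4}$ and $|\nabla\vec u|\le CY^{-3/4}$ give the stated integrability. Finally, $|\vec u|\to\frac12(x_1^2+x_2^2)^{-1/4}$ as $t\to0$.
\end{proof}

\end{document}
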